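\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Ishii's bound on the number\\ of weighted blow-ups for smooth 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

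\begin{document}
\maketitle

\begin{abstract}
\noindent
Ishii showed that, for a ``general'' $\bR$-ideal on a smooth 3-fold, a prime divisor of non-negative log discrepancy over a closed point can be replaced by one obtained by at most two weighted blow-ups, without increasing the log discrepancy. We give a short proof, valid in every characteristic. It rests on one inequality for curves in a weighted projective plane, which holds for arbitrary weights and arbitrary ideals. The only result quoted in the proof is Inversion of Adjunction for a smooth divisor.
\end{abstract}

\section{Introduction}

\noindent
We work over an algebraically closed field $k$, with no restriction on the characteristic. Let $0$ be a closed point of a smooth variety $A$ of dimension $N$. An $\bR$-ideal on $A$ is a formal product $\fa=\prod_i\fa_i^{e_i}$ of finitely many non-zero coherent ideals with positive real exponents. We ask how many weighted blow-ups it takes to reach a divisor computing the minimal log discrepancy $\mld(0;A,\fa)$. For surfaces the answer is due to Kawakita in characteristic $0$ and to Ishii in positive characteristic.

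\begin{thm}[\cite{kaw}, \cite{ish1}]
If $N=2$, then for every $\fa$ some prime divisor obtained by one weighted blow-up computes $\mld(0;A,\fa)$.
\end{thm}

This fails for $N=3$, as an example in \cite{kaw} shows. Ishii \cite{ish2} conjectured that $N-1$ weighted blow-ups always suffice, and treated the case $N=3$ for ``general'' ideals (Definition \ref{general} below). Our purpose is to simplify the proof of her theorem.

\begin{thm}[{\cite[Theorem 1.8]{ish2}}]\label{main}
Let $N=3$ and let $E$ be a prime divisor over $A$ with center $0$. Let $\fa$ be an $\bR$-ideal which is general for $E$ and satisfies $a(E;A,\fa)\geq0$. Then
$$a(E;A,\fa)\geq a(F;A,\fa)$$
for a prime divisor $F$ with center $0$ obtained by at most two weighted blow-ups.
\end{thm}

\begin{rem}\label{quant}
The statement in \cite{ish2} names $F$ before $\fa$, so it can be read as asking for a single $F$ that serves all general ideals. That stronger reading is not established in full there, and we do not prove it in full either. The argument in \cite{ish2} starts from ``squeezed'' blow-ups for which the given $\fa$ is general. It then chooses between their exceptional divisors $E_1$ and $E_2$ by comparing $a(E_1;A,\fa)$ with $a(E;A,\fa)$. Example \ref{both} shows that this choice really depends on $\fa$. Theorem \ref{main} is the form in which the result is proved and applied in \cite{ish2}.

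Our proof gives more uniformity. Once the first squeezed blow-up is fixed, our $F$ is independent of $\fa$ except in one configuration of weight $(2,2,3)$, namely Case 4 in Section 5. There $F$ is $E_1$ or $E_2$, as in \cite{ish2}.
\end{rem}

The main applications follow.

\begin{cor}[{\cite[Corollary 1.9, Theorem 1.11]{ish2}}]\label{cor}
Let $N=3$ and let $(A,\fa)$ be a general pair. Then at most two weighted blow-ups yield a prime divisor computing $\mld(0;A,\fa)$. One is enough when $\mld(0;A,\fa)\geq1$.
\end{cor}

Like Ishii, we follow Kawakita's method \cite{kaw}: take a parameter of the largest possible value, blow up with the resulting weight, and apply Inversion of Adjunction. Squeezed systems, bad curves and the inequality that isolates the weight $(2,2,3)$ are Ishii's. In particular, Lemma \ref{compare} and Lemmas \ref{nobad}, \ref{bad} correspond to Lemmas 5.2 and 5.3 of \cite{ish2}; we prove them here. The simplification comes from three changes.
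\begin{enumerate}
\item When the center of $E$ on the first blow-up is a curve, we keep the equation of the exceptional divisor as a coordinate of the second blow-up. One inequality then finishes the argument (Proposition \ref{curve}). It needs no extension of the residue field, no log resolution, no list of weights and no bound on $a(E_1;A,\fa)$.
\item That proposition allows any first weight, so we may replace $(2,2,3)$ by $(2,3,3)$. Together with a bound for the order on $E_1$, this removes the longest part of the proof in \cite{ish2}, the analysis in coordinates of a second blow-up of weight $(1,1,n)$.
\item Divisibility of polynomials replaces B\'ezout's theorem on a possibly inseparable cover of the weighted projective plane.
\end{enumerate}

Section 2 fixes the terminology and recalls Inversion of Adjunction. Section 3 treats weighted blow-ups and proves the key proposition. Section 4 deals with squeezed blow-ups, and Section 5 contains the proofs of Theorem \ref{main} and Corollary \ref{cor}.

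\section{Preliminaries}

Let $V$ be a smooth variety and $\fb$ an $\bR$-ideal on $V$. Points need not be closed, and the center of a prime divisor over $V$ is regarded as a point. Valuations and orders of $\bR$-ideals are defined by linearity in the exponents. We abbreviate ``regular system of parameters'' to RSP.

\begin{defn}
For a prime divisor $E$ over $V$, let $v_E$ be its valuation and $k_{E/V}$ its coefficient in the relative canonical divisor. The {\sl log discrepancy} is
$$a(E;V,\fb)=k_{E/V}+1-v_E(\fb).$$
The pair $(V,\fb)$ is {\sl log canonical at} $P$ if $a(E;V,\fb)\geq 0$ whenever the closure of the center of $E$ contains $P$.

The infimum of $a(E;A,\fa)$ over all $E$ with center $0$ is $\mld(0;A,\fa)$; it is non-negative or $-\infty$. Such an $E$ {\sl computes} it if $a(E;A,\fa)$ equals the infimum or is negative.
\end{defn}

\begin{thm}[Inversion of Adjunction; \cite{emy}, {\cite[Theorem 3.23]{ir}}]\label{ia}
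Let $D\subset V$ be a smooth prime divisor with ideal $I_D$, and suppose that no factor of $\fb$ vanishes identically on $D$. If $(D,\fb\cO_D)$ is log canonical at $P\in D$, then so is $(V,I_D\fb)$.
\end{thm}

The reference \cite{ir} covers a power of one ideal in every characteristic. The case of $\bR$-ideals follows by approximating the exponents from below by rational numbers.

If $x_1,\dots,x_c$ is an RSP at the center of $E$, then $(V,(x_1\cdots x_c))$ is log canonical there, so $\sum_i v_E(x_i)\leq k_{E/V}+1$. Thus $v_E$ is bounded on parameters, and all the maxima taken below exist.

The next lemma is Kawakita's observation \cite{kaw}.

\begin{lem}\label{compare}
Let $V'\to V$ be a birational morphism such that $E$ has a center $P'$ on $V'$. Suppose that, near $P'$, the variety $V'$ is smooth and the exceptional locus is a smooth prime divisor $D$. Near $P'$ write
$$\fb\cO_{V'}=I_D^{v_D(\fb)}\fb',\qquad \fb_D:=\fb'\cO_D .$$
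If $0\leq a(E;V,\fb)<a(D;V,\fb)$, then $(D,\fb_D)$ is not log canonical at $P'$. When $P'$ has codimension one in $D$, this means $\ord_{P'}\fb_D>1$.
\end{lem}

\begin{proof}
From $k_{E/V}=k_{E/V'}+v_E(I_D)k_{D/V}$ we get
$$a(E;V',I_D\fb')=a(E;V,\fb)-v_E(I_D)\,a(D;V,\fb)<0.$$
Now apply Theorem \ref{ia}.
\end{proof}

We call $\fb'$ the {\sl weak transform} of $\fb$, and keep the notation $\fb_D$ for its restriction to $D$.

\section{Weighted blow-ups and curves in weighted projective planes}

Let $E$ be a prime divisor over $V$ whose center $P$ has codimension $c\geq2$ and residue field $K$. Let $x_1,\dots,x_c$ be an RSP of $\cO_{V,P}$.

\begin{defn}\label{wb}
Write $v_E(x_i)=mw_i$ with $\gcd(w_1,\dots,w_c)=1$, and give $x_i$ the weight $w_i$. Let $\cI_n$ be the ideal generated by the monomials of weight at least $n$. The morphism $V'=\Proj\bigoplus_n\cI_n\to V$, defined over a neighborhood of $P$, is the {\sl weighted blow-up determined by $E$ and $x_1,\dots,x_c$}.
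\end{defn}

At a non-closed point, \cite{ish2} also admits parameters defined over the algebraic closure of $K$. We do not need this extra freedom.

We recall the standard description of the exceptional divisor $D$. We have
$$v_D(g)=\max\{n\mid g\in\cI_n\},\qquad k_{D/V}+1=|w|:=w_1+\dots+w_c.$$
At $P$, the graded ring $\bigoplus_n\cI_n/\cI_{n+1}$ is $K[X_1,\dots,X_c]$ with $\deg X_i=w_i$, and the part of $D$ over $P$ is $\bP_K(w)$. A {\sl form} is a homogeneous element of this ring, and $\ini g$ is the initial form of $g$. The {\sl degree} of a prime divisor of $\bP_K(w)$ is that of its irreducible equation.

The functions $x_i^{w_j}/x_j^{w_i}$ have $v_E$-value zero. Hence the center $P'$ of $E$ on $V'$ lies in the torus
$$D^\circ=\{X_1\cdots X_c\neq0\}\subset\bP_K(w).$$
Along $D^\circ$ both $V'$ and $D$ are smooth, so Lemma \ref{compare} applies. There $D$ is defined by any Laurent monomial $t$ of weight one, and $v_E(t)=m$. For $0\neq g\in\cO_{V,P}$, the function $g/t^{v_D(g)}$ restricts on $D^\circ$ to $\ini g$ divided by a Laurent monomial. This has two consequences. First,
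\begin{equation}\label{jump}
v_E(g)>m\,v_D(g)\iff \ini g\text{ vanishes at }P'.
\end{equation}
Second, let $Z\subset\bP_K(w)$ be a prime divisor meeting $D^\circ$. Then $\ord_Z(g)_D$ is the number of times the equation of $Z$ divides $\ini g$. Taking in each factor of $\fb$ an element of least weight, we obtain
\begin{equation}\label{degree}
v_D(\fb)\geq\deg Z\cdot\ord_Z\fb_D .
\end{equation}

The following proposition is the main step. Note that it concerns all $\bR$-ideals.

\begin{prop}\label{curve}
Let $N=3$ and let $E$ have center $0$. Let $A'\to A$ be the weighted blow-up determined by $E$ and any RSP at $0$, with weight $w$ and exceptional divisor $D$. Suppose that the center of $E$ on $A'$ is the generic point of a curve $C\subset D$ of degree $d$, and that
$$2d\geq|w|.$$
Then one weighted blow-up at the generic point of $C$ gives a prime divisor $F$ such that $a(E;A,\fa)\geq a(F;A,\fa)$ for every $\fa$ with $a(E;A,\fa)\geq0$.
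\end{prop}

\begin{proof}
Let $t$ be an equation of $D$ in the two-dimensional regular local ring $\cO_{A',C}$. Among all $y$ such that $t,y$ is an RSP, choose one with $v_E(y)$ maximal. Let $F$ be the exceptional divisor of the weighted blow-up determined by $E$ and $t,y$, and let $(p,q)$ be the weight. Then
$$k_{F/A}+1=p|w|+q.$$

We may assume $E\neq F$. The center $Q$ of $E$ is then a closed point of the torus in $\bP_{k(C)}(p,q)$. In particular $Q$ is not on the strict transform of $D=\{t=0\}$, so $F$ is the only exceptional divisor over $A$ through $Q$.

The equation of $Q$ is a homogeneous polynomial in $(\ini t)^q$ and $(\ini y)^p$, so $\deg Q$ is a multiple of $pq$. If $\deg Q=q$, then $p=1$ and the equation is $\ini(y-ct^q)$ for a unit $c\in\cO_{A',C}$. By (\ref{jump}) this contradicts the choice of $y$. Therefore $\deg Q\geq2q$.

Let $\fa'$ be the weak transform of $\fa$ on $A'$, and put $\alpha=\ord_C\fa_D$ and $\mu=\ord_Q\fa_F$. Modulo $t$, an element of weight $n$ is divisible by $y^{\lceil n/q\rceil}$. Together with (\ref{degree}) for the second blow-up, this gives
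$$q\alpha\geq v_F(\fa')\geq 2q\mu .$$
By (\ref{degree}) for the first blow-up, $v_D(\fa)\geq d\alpha\geq2d\mu$. Hence
$$v_F(\fa)=p\,v_D(\fa)+v_F(\fa')\geq(2dp+2q)\mu\geq(k_{F/A}+1)\mu.$$
If $0\leq a(E;A,\fa)<a(F;A,\fa)$, then $\mu>1$ by Lemma \ref{compare}. The last display then gives $a(F;A,\fa)<0$, a contradiction.
\end{proof}

\section{Squeezed blow-ups and bad curves}

In this section $V$ is a smooth 3-fold, and the center of $E$ is a closed point with maximal ideal $\fm$. The two definitions are those of \cite[Section 4]{ish2}.

\begin{defn}
An RSP $x_1,x_2,x_3$ is a {\sl squeezed system} for $E$ if $v_E(x_1)=v_E(x_2)$ is the minimum and $v_E(x_3)$ is the maximum of $v_E$ on $\fm\setminus\fm^2$. The weighted blow-up determined by $E$ and such a system is a {\sl squeezed blow-up}. Its weight is $(r,r,s)$ with $r\leq s$ coprime. A {\sl bad curve} is a curve of degree $r$ in the exceptional divisor $D=\bP(r,r,s)$ which contains the center $P'$ of $E$.
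\end{defn}

To get a squeezed system, choose $x_3$ first and take $x_1,x_2\in\fm$ general. Formal parameters are allowed in \cite{ish2}. They give the same blow-ups, since truncation at a high order changes neither their values nor the ideals $\cI_n$.

By (\ref{jump}) and the maximality of $v_E(x_3)$,
\begin{equation}\label{max}
\text{no form containing the monomial $X_3$ vanishes at $P'$.}
\end{equation}
So a bad curve has an equation $X_2=cX_1$, and there is at most one. If $P'$ is a closed point, there is one.

\begin{lem}\label{nobad}
If $E\neq D$ and there is no bad curve, then $P'$ is the generic point of a curve of degree $d\geq\max\{r+s,rs\}$.
\end{lem}

\begin{proof}
The point $P'$ is not closed, so it is the generic point of a curve with an irreducible equation $h$. An irreducible form in $X_1,X_2$ alone is linear, so $h$ involves $X_3$. By (\ref{max}) we get $d\geq r+s$. As $X_3$ does not divide $h$, the degree $d$ is a multiple of $r$. So is every exponent of $X_3$ in $h$, whence $d\geq rs$.
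\end{proof}

Suppose next that $P'$ is a closed point. Rescale the $x_i$ so that $P'=(1:1:1)$. The torus $D^\circ$ has coordinates $X_2/X_1$ and $X_3^r/X_1^s$, and the bad curve $B=\{X_2=X_1\}$ is smooth in it. On $D^\circ$ write
$$\fb_D=I_B^{\alpha(\fb)}\fc,\qquad\alpha(\fb):=\ord_B\fb_D,\qquad\beta(\fb):=\ord_{P'}\fc\cO_B .$$
Then
\begin{equation}\label{flag}
v_D(\fb)\geq r\,\alpha(\fb)+rs\,\beta(\fb).
\end{equation}
Indeed, the three invariants are linear in the exponents, and for an ideal they are those of an element $g$ minimizing $(v_D,\alpha,\beta)$ lexicographically. For such a $g$ we have $\ini g=(X_2-X_1)^\alpha h$, where $h(X_1,X_1,X_3)$ is non-zero and divisible by $(X_3^r-X_1^s)^\beta$. Comparing degrees gives (\ref{flag}).

\begin{lem}\label{bad}
Suppose that there is a bad curve $B$, that $\ord_B\fb_D\leq1$, and that $0\leq a(E;V,\fb)<a(D;V,\fb)$. Then $P'$ is a closed point, $\beta(\fb)>1$, and the weight is $(2,2,3)$.
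\end{lem}

\begin{proof}
By Lemma \ref{compare}, $(D,\fb_D)$ is not log canonical at $P'$. So $P'$ is not the generic point of $B$, and is therefore closed. As $\alpha(\fb)\leq1$, the pair $(D,I_B\fc)$ is not log canonical at $P'$ either. Theorem \ref{ia} for $B\subset D$ gives $\beta(\fb)>1$. By (\ref{flag}) and $a(D;V,\fb)>0$,
$$rs<v_D(\fb)<2r+s,\qquad\text{so}\qquad(r-1)(s-2)<2.$$
Since $X_3^r-X_1^s$ vanishes at $P'$, (\ref{max}) gives $r\geq2$. Thus $2\leq r<s$, which forces $(r,s)=(2,3)$.
\end{proof}

\begin{defn}\label{general}
Let $N=3$ and let $E$ have center $0$. An $\bR$-ideal $\fa$ is {\sl general for} $E$ if some squeezed blow-up $A_1\to A$, with exceptional divisor $E_1$, satisfies the following two conditions.
\begin{enumerate}
\item[(G1)] If $E_1$ has a bad curve $B$, then $\ord_B\fa_{E_1}\leq1$.
\item[(G2)] Suppose that $a(E;A,\fa)<a(E_1;A,\fa)$ and that the center of $E$ on $A_1$ is a closed point. Then there is a squeezed blow-up $A_2\to A_1$ at this point whose exceptional divisor $E_2$ either has no bad curve, or has a bad curve $B'$ with
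$$\ord_{B'}(I_{E_1}\fa')_{E_2}\leq1.$$
Here $\fa'$ is the weak transform of $\fa$ on $A_1$.
\end{enumerate}
The pair $(A,\fa)$ is {\sl general} if $\fa$ is general for some divisor computing $\mld(0;A,\fa)$.
\end{defn}

The factor $(I_{E_1})_{E_2}$ defines the intersection of $E_2$ with the strict transform of $E_1$. It is the ideal denoted by $I_L$ in \cite[Definition 4.9]{ish2}.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_1\to A$ be as in Definition \ref{general}, with squeezed system $x_1,x_2,x_3$ of values $(mr,mr,ms)$. Let $P$ be the center of $E$ on $A_1$. We may assume $E\neq E_1$, and we write $a(G)$ for $a(G;A,\fa)$.

\medskip
\noindent{\bf Case 1.} {\sl There is no bad curve.}

By Lemma \ref{nobad}, $P$ is the generic point of a curve of degree $d\geq r+s$. Then $2d\geq2r+s$, and Proposition \ref{curve} provides $F$.

\medskip
\noindent{\bf Case 2.} {\sl There is a bad curve, and either $P$ is not closed or $(r,s)\neq(2,3)$.}

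By (G1) and Lemma \ref{bad} we can take $F=E_1$.

\medskip
In the remaining cases the weight is $(2,2,3)$, and we may assume $P=(1:1:1)$. Put $y=x_2-x_1$. By (\ref{jump}) and the maximality of $v_E(x_3)$,
$$2m<v_E(y)\leq3m,\qquad v_E(x_3^2-x_1^3)>6m.$$

\noindent{\bf Case 3.} $v_E(y)=3m$.

We use instead the weighted blow-up determined by $E$ and $x_1,y,x_3$, whose weight is $(2,3,3)$. By (\ref{jump}), the center of $E$ lies on the irreducible curve $X_3^2=X_1^3$ of degree $6$. If the center were a closed point, (\ref{jump}) would give $v_E(x_3-cy)>3m$ for some $c\in k$, against the maximality of $v_E(x_3)$. So it is the generic point of this curve. Since $2\cdot6\geq2+3+3$, Proposition \ref{curve} provides $F$.

\medskip
\noindent{\bf Case 4.} $v_E(y)<3m$.

Let $t$ be an equation of $E_1$ at $P$. The function $u=y/x_1$ is regular and vanishes at $P$, and
\begin{equation}\label{ut}
v_E(u)<m=v_E(t).
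\end{equation}
If $a(E_1)\leq a(E)$, take $F=E_1$. Otherwise Lemma \ref{bad} and (\ref{flag}) give
$$\beta(\fa)>1,\qquad 2\alpha(\fa)+6\beta(\fa)\leq v_{E_1}(\fa)=7-a(E_1)<7 .$$
It follows that $0<a(E_1)<1$ and
\begin{equation}\label{two}
\ord_P\fa'\cO_{E_1}\leq\alpha(\fa)+\beta(\fa)<\tfrac12+\tfrac76<2 .
\end{equation}
Thus $\fb=(t)^{1-a(E_1)}\fa'$ is an $\bR$-ideal near $P$, and $a(G;A_1,\fb)=a(G)$ for every $G$ with center $P$.

Take $E_2$ as in (G2), with squeezed system $y_1,y_2,y_3$ and weight $(p,p,q)$. Since $t$ is a parameter at $P$, we have $p\leq v_{E_2}(t)\leq q$. We claim that $F=E_2$ works. Suppose instead that $a(E)<a(E_2)$; we shall contradict (\ref{two}).

Assume first that $E_2$ has a bad curve. By (G2), Lemma \ref{bad} applies to $\fb$. So $(p,q)=(2,3)$ and $\beta(\fb)>1$, where $\beta$ is now taken on $E_2$. As $v_{E_2}(t)<6$, the integer $\beta(t)$ is zero by (\ref{flag}). Hence $v_{E_2}(\fa')\geq6\beta(\fa')>6$. All weights are at most $3$, so $\ord_P\fa'>2$, contrary to (\ref{two}).

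Assume next that $E_2$ has no bad curve. By Lemma \ref{nobad}, the center of $E$ is the generic point of a curve $C\subset E_2$ of degree at least $p+q>v_{E_2}(t)$. So $\ord_C(t)_{E_2}=0$ by (\ref{degree}), and Lemma \ref{compare} for $\fb$ gives $\ord_C(\fa')_{E_2}>1$. By (\ref{degree}) again,
$$v_{E_2}(\fa')>p+q.$$
By (\ref{ut}) we have $v_E(t)>v_E(u)\geq v_E(y_1)$. If $v_{E_2}(t)=p$, then $\ini t$ would define a bad curve by (\ref{jump}). Hence $v_{E_2}(t)>p$, so $t$ is a non-zero scalar multiple of $y_3$ modulo $\fm_P^2$. In other words, $y_3|_{E_1}$ has order at least $2$ at $P$. A monomial $y_1^iy_2^jy_3^l$ of weight $n$ therefore has order at least
$$i+j+2l\geq\frac{2n}{p+q}$$
on $E_1$. It follows that $\ord_P\fa'\cO_{E_1}\geq2v_{E_2}(\fa')/(p+q)>2$, again contrary to (\ref{two}).
\end{proof}

In Cases 1 and 3 generality was not used, and one divisor $F$ serves all $\fa$ with $a(E;A,\fa)\geq0$. In Case 2 the divisor $E_1$ serves all such $\fa$ satisfying (G1).

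\begin{proof}[Proof of Corollary \ref{cor}]
Let $\fa$ be general for a divisor $E$ computing the mld, and let $E_1$ be as in Definition \ref{general}. If $a(E_1;A,\fa)\leq a(E;A,\fa)$, then $E_1$ computes the mld. So assume $a(E;A,\fa)<a(E_1;A,\fa)$.

Suppose that the mld is non-negative. Theorem \ref{main} gives the first assertion. For the second it is enough to show $a(E_1;A,\fa)<1$, that is, $v_{E_1}(\fa)>2r+s-1$. If there is a bad curve, this follows from Lemma \ref{bad} and (\ref{flag}). If there is none, Lemmas \ref{compare} and \ref{nobad} with (\ref{degree}) give
$$v_{E_1}(\fa)>\max\{r+s,rs\}\geq2r+s-1.$$

Suppose that the mld is $-\infty$. Choose $0<\lambda<1$ with $a(E;A,\fa^\lambda)=0$. The bounds on orders in (G1) and (G2) persist for $\fa^\lambda$, so $\fa^\lambda$ is general for $E$. The theorem gives $F$ with $a(F;A,\fa^\lambda)\leq0$, and then $a(F;A,\fa)<0$.
\end{proof}

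We close with the example mentioned in Remark \ref{quant}. It is not needed for the proofs.

\begin{exmp}\label{both}
Let $A_1\to A=\bA^3$ be the weighted blow-up with weight $(2,2,3)$ in the coordinates $x,y,z$. The functions
$$t=z/x,\qquad u=y/x,\qquad\zeta=z^2/x^3-1$$
form an RSP at a point $P\in E_1$. Let $E$ be obtained by the weighted blow-up with weight $(2,1,8)$ in $t,u,\zeta$. The values of $x,y,z$ under $v_E$ are $4,5,6$. So $x,x+y,z$ is a squeezed system at $0$, and it gives $E_1$. Likewise $u,u+t,\zeta$ is a squeezed system at $P$, and it gives a divisor $E_2$ of weight $(1,1,8)$. With $f=z^2-x^3$ we find:
$$
\begin{array}{c|ccc|cc}
G&k_{G/A}+1&v_G(x)&v_G(f)&a(G;A,(f)^{23/20})&a(G;A,(f,x^5))\\ \hline
E&23&4&20&0&3\\
E_1&7&2&6&1/10&1\\
E_2&16&2&14&-1/10&6
\end{array}
$$
The bad curves are defined by $\ini y$ on $E_1$ and by $\ini t$ on $E_2$. For both ideals the order in (G1) is $0$. The order in (G2) is $1$ for the first ideal, and (G2) is vacuous for the second. So both are general for $E$, yet $E_1$ fails for the first and $E_2$ fails for the second. This does not refute the stronger reading in Remark \ref{quant}, since $E$ itself is obtained by two weighted blow-ups.
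\end{exmp}

\end{document}
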